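\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dd}{\mathrm{dist}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill\fbox{}\par\vspace{.2cm}}

\begin{document}

\title{Large global solutions and temporal decay in a three dimensional Keller-Segel-Stokes system without oxygen diffusion}
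\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Keller-Segel model of consumption type coupled to the Stokes system in $\R^3$, in which the oxygen is carried by the fluid but does not diffuse. Chae, Kang and Lee proved global regularity when the initial cell density is small in $L^{3/2}$. We prove it for initial data of any size, for nondecreasing sensitivity and consumption rate with $k'(0)>0$. For integrable data we also obtain the optimal decay rate $t^{-3/2}$ of the density, provided that the external force vanishes, or is weak, at spatial infinity.
\end{abstract}

\section{Introduction}

This paper concerns bacteria that swim toward oxygen and consume it in a slowly moving viscous fluid. When the inertial term is dropped, the model of Tuval et al.~\cite{TCDWKG} reads
\begin{equation}\label{KSS}
\left\{
\begin{array}{l}
\pa_t n+u\cdot\na n-\Delta n=-\na\cdot(\chi(c)n\na c),\\[1mm]
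\pa_t c+u\cdot\na c-\mu\Delta c=-k(c)n,\\[1mm]
\pa_t u-\Delta u+\na p=-n\na\phi,\qquad \na\cdot u=0,
\end{array}\right.
\qquad x\in\R^3,\ t>0.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The sensitivity $\chi$, the consumption rate $k$ and the potential $\phi=\phi(x)$ are given. We treat the parabolic-hyperbolic case $\mu=0$.

We first review related results. For $\mu=1$, Chae, Kang and Lee \cite[Theorem 2]{CKL} proved global regularity when $\norm{c_0}_{L^\infty}$ is small. Shi, Wang and Yang \cite{SWY} recently removed this restriction for $\chi=1$, $k(c)=c$. Ahn, Kang and Lee \cite{AKL} did so for general $\chi$, $k$ and the Navier-Stokes equations in the plane. Both proofs depend on the diffusion of $c$.

For $\mu=0$ and no fluid, \eqref{KSS} is a model of angiogenesis. Corrias, Perthame and Zaag \cite{CPZ1,CPZ2} constructed weak solutions and found $L^p$ bounds for small densities, and Perthame and Vasseur \cite{PeVa} proved $L^\infty$ decay for such densities. With the fluid, the strongest result in $\R^3$ known to us is \cite[Theorem 4]{CKL}: if $\norm{n_0}_{L^{3/2}}$ is less than a constant depending on $\norm{c_0}_{L^\infty}$, then the solution is global and
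\begin{equation}\label{old}
\norm{n(t)}_{L^\infty}\le C(1+t)^{-1}.
\end{equation}

Our aim is to remove the smallness condition from this theorem and to improve the rate. From now on $\mu=0$, $m\ge3$, and
\begin{equation}\label{A}
\begin{gathered}
\chi,k\in C^{m+1}([0,\infty)),\qquad \chi,\chi',k'\ge0,\qquad k(0)=0<k'(0),\\
\na^l\phi\in L^\infty\quad(1\le l\le m),
\end{gathered}
\end{equation}
\begin{equation}\label{data}
(n_0,c_0,u_0)\in (H^m\cap L^1)\times H^{m+1}\times H^m,\qquad n_0,c_0\ge0,\qquad\na\cdot u_0=0.
\end{equation}
By \cite[Theorem 3]{CKL}, there is a unique classical solution
\[
(n,c,u)\in C([0,T^*);H^m\times H^{m+1}\times H^m)
\]
on a maximal time interval, and
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\norm{n}_{L^2(0,T^*;L^\infty)}=\infty.
\end{equation}
Our main result is that blow-up never occurs.

\begin{theorem}\label{T1}
Let $\mu=0$ and assume \eqref{A} and \eqref{data}. Then $T^*=\infty$.
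\end{theorem}

The proof of Theorem \ref{T1} is completed in Section 4.

\begin{remark}
There is no restriction on the size of $n_0$, $c_0$, $u_0$ or $\na\phi$. The model case $\chi=1$, $k(c)=c$, $\phi=gx_3$ is included. The sign conditions in \eqref{A} are those of \cite[Theorems 1 and 2]{CKL}, together with $k'(0)>0$. Monotonicity and $k'(0)>0$ are not assumed in the small data theorem \cite[Theorem 4]{CKL}.
\end{remark}

The second result concerns decay in time. Let $g_\infty=\limsup_{|x|\to\infty}|\na\phi(x)|$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose that $c_0\in L^1$. There is $\ep_*>0$, depending only on $\chi$ and $\norm{c_0}_{L^\infty}$, such that if $g_\infty\norm{n_0}_{L^1}<\ep_*$, then
\begin{equation}\label{decay}
\norm{n(t)}_{L^\infty}\le C(1+t)^{-3/2}.
\end{equation}
For arbitrary $g_\infty$, either \eqref{decay} holds or $\norm{n(t)}_{L^3}\to\infty$ as $t\to\infty$.
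\end{theorem}

\begin{remark}
If $\na\phi\to0$ at infinity, \eqref{decay} holds for data of any size. For integrable data and any $\phi$, the last assertion upgrades \eqref{old} to \eqref{decay}. The exponent is optimal, as the heat equation ($c_0=0$, $u_0=0$, $\phi=0$) shows. We have not been able to exclude growth in infinite time when $g_\infty\norm{n_0}_{L^1}$ is large.
\end{remark}

The difficulty caused by the fluid is that it stretches $\na c$, and no diffusion repairs this. The entropy of \cite{CPZ1} acquires the term $\int|\na u||\na c|^2$. The dissipation $\iint|\na\sqrt n|^2$ controls $\int\norm{\na u}_{L^\infty}dt$ only linearly, so a direct estimate closes only while $\norm{\na c}_{L^2}$ is small. Our key estimate, Proposition \ref{P1}, says that the cells which stretch a fluid particle at small scales also consume its oxygen, and do so much faster. It uses no bound on $\na c$. It yields $\na u\in L^1_tL^\infty_x$, and an iteration over scales in Lagrangian coordinates then bounds $n$.

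Several tools are borrowed. The weighted density $w$ below is used in \cite{CPZ2,PeVa,CKL}. Lemma \ref{L1} follows Moser \cite{Mo}, and the usefulness of a weight that is monotone in time is known from heat kernel estimates on graphs \cite{DHZ}. In the parabolic case, \cite{SWY} uses a localized entropy with a regularized weight and a normalized density, and treats separately the points where the oxygen is exhausted. Related ideas appear in Sections 3 and 4.

Section 2 contains linear estimates for the weighted density. In Section 3 we control the stretching and the entropy. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Estimates of the weighted density}

We may assume $n_0\not\equiv0$, so that $n>0$ for $t>0$. We have
\[
\norm{n(t)}_{L^1}=M:=\norm{n_0}_{L^1},\qquad 0\le c\le L:=\norm{c_0}_{L^\infty},
\]
and $k(c)\ge k_0c$ on $[0,L]$ for some $k_0>0$. We write $D_t=\pa_t+u\cdot\na$, $Q_r(x,t)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0,0)$. For $z=(x,t)$ and $z'=(y,s)$ we set $\dd(z,z')=|x-y|+|t-s|^{1/2}$. Constants may depend on $\chi,k,\phi$ and the data. Outside Section 4 they do not depend on time.

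Let
\[
\rho=\exp\int_0^c\chi(s)\,ds,\qquad w=\frac n\rho,\qquad a=\chi(c)k(c)n .
\]
With $\rho_*=\exp\int_0^L\chi$ we have
\begin{equation}\label{rho}
1\le\rho\le\rho_*,\qquad D_t\rho=-a\rho,\qquad 0\le a\le Cw,\qquad(\rho-1)w\le Ck(c)n.
\end{equation}
The equation of $n$ is $D_t(\rho w)=\na\cdot(\rho\na w)$, that is,
\[
\cP w=\rho aw,\qquad\mbox{where}\quad\cP v:=\rho D_tv-\na\cdot(\rho\na v).
\]
Let $\Gamma(t,s)$ be the solution operator of $\cP v=0$. It preserves positivity and constants, and
\begin{equation}\label{duh}
w(t)=\Gamma(t,t_0)w(t_0)+\int_{t_0}^tv_s(t)\,ds,\qquad v_s(t):=\Gamma(t,s)(aw)(s)\ge0.
\end{equation}
For $f\ge0$ and $v(t)=\Gamma(t,s)f$,
\begin{equation}\label{nash}
\frac d{dt}\int\rho v=-\int\rho av,\qquad\norm{v(t)}_{L^\infty}\le C_0(t-s)^{-3/2}\norm f_{L^1},\qquad C_0=C_0(\rho_*).
\end{equation}
To see the second assertion, let $Y_q=\int\rho v^q$, $q\ge1$. Since $D_t\rho\le0$, each $Y_q$ is nonincreasing, and Nash's inequality gives
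\[
Y_{2q}'\le-2\norm{\na v^q}_{L^2}^2\le-C^{-1}Y_{2q}^{5/3}Y_q^{-4/3}.
\]
Hence $Y_{2q}(t'+\tau)\le C\tau^{-3/2}Y_q(t')^2$. Iterate with $q=2^j$ and $\tau=2^{-j-1}(t-s)$.

The velocity is given by
\begin{equation}\label{oseen}
u(t)=e^{t\Delta}u_0-\int_0^t\cO(t-s)*(n\na\phi)(s)\,ds,\qquad|\na^j\cO(x,t)|\le \frac{C_\cO}{(|x|+\sqrt t)^{3+j}},
\end{equation}
where $\cO$ is the Oseen tensor and $j=0,1$; see \cite{So}. We use $\norm{\cO(\tau)}_{L^{8/3}}\le C\tau^{-15/16}$ for $\tau<r^2$ and $\norm{\cO(\tau)}_{L^\infty}\le C\tau^{-3/2}$ for $\tau\geq r^2$. Since $u_0\in L^2\cap L^\infty$, we obtain
\begin{equation}\label{drift}
\norm{u(t)}_{L^{8/3}(B_r(x))}\le Cr^{1/8}\qquad\mbox{for all }x,\ r>0,\ t<T^*.
\end{equation}

Thus $\cP$ belongs to the class of operators
\[
\cL v=\rho(\pa_t+b\cdot\na)v-\na\cdot(\cA\na v)
\]
with $\rho\in C^1$, $b$ locally bounded and divergence free, $\cA$ symmetric and measurable, and
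\[
1\le\rho\le\Lambda,\quad(\pa_t+b\cdot\na)\rho\le0,\quad\Lambda^{-1}\le\cA\le\Lambda,\quad\norm{b(t)}_{L^{8/3}(B_r(x))}\le\Lambda r^{1/8}.
\]
This class is invariant under parabolic scaling. In the next lemma $v$ is bounded and the equations hold in the weak sense.

\begin{lemma}\label{L1}
The following hold with $C$ and $\alpha\in(0,1)$ depending only on $\Lambda$.
\begin{itemize}
\item[(i)] If $v\ge0$ and $\cL v\le\Lambda v$ in $Q_2$, then $\sup_{Q_1}v+\norm{\na v}_{L^2(Q_1)}\le C\norm v_{L^1(Q_2)}$.
\item[(ii)] Let $R\ge1$, $\delta,K>0$ and $s<s'<s'+\delta\le t\le s+R^2$. Suppose that $v\ge0$ and $\cL v\ge0$ in $B_{2R}\times(s,t]$, and that $v\ge K$ on a subset of $B_R\times(s,s')$ of measure at least $\delta$. Then $v(\cdot,t)\ge K/C(\Lambda,R,\delta)$ in $B_R$.
\item[(iii)] If $\cL v=0$ in $Q_2$, then $\norm v_{C^{\alpha,\alpha/2}(Q_1)}\le C\norm v_{L^1(Q_2)}$.
\end{itemize}
\end{lemma}

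By scaling and covering, (i) and (iii) extend to other pairs of concentric cylinders.

\begin{proof}
(i) Test with $qv^{q-1}\eta^2$, where $q\ge2$ and $\eta$ is a cut-off function. The term containing $(\pa_t+b\cdot\na)\rho$ has a favorable sign. For $f=v^{q/2}$, the H\"older and Sobolev inequalities give
\[
\norm{\eta f}^2_{L^{10/3}}+\norm{\eta\na f}_{L^2}^2\le Cq\big(1+\norm{\na\eta}_{L^\infty}^2+\norm{\pa_t\eta}_{L^\infty}\big)\norm f^2_{L^{16/5}({\rm supp}\,\eta)} .
\]
Since $16/5<10/3$, Moser's iteration bounds $\sup v$ by the $L^{16/5}$ norm. The usual interpolation lowers the exponent to $1$. The case $q=2$ gives the gradient bound.

(ii) Take $K=1$. Let $g(\tau)=\tau-1-\log\tau$ for $\tau\le1$ and $g=0$ for $\tau\ge1$. Then $g'\le0$ and $g''\ge g'^2$. So $h=g(v+\sigma)$, $\sigma>0$, satisfies $\cL h\le-\cA\na h\cdot\na h$. Let $\eta$ be a radially nonincreasing cut-off, supported in $B_{2R}$ and equal to $1$ on $B_{3R/2}$. For $Y=1+\int\rho h\eta^2$,
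\[
Y'+C^{-1}\norm{\eta\na h}_{L^2}^2\le C+C\int|b|\eta h\le C+C\norm{\eta h}_{L^2}.
\]
The Poincar\'e inequality with weight $\eta^2$ (see \cite{Mo}) gives $\norm{\eta h}_{L^2}\le CY+C\norm{\eta\na h}_{L^2}$. There is a set $I\subset(s,s')$ with $|I|\ge C^{-1}$ on which $h(\cdot,\tau)$ vanishes on a subset of $B_R$ of measure at least $C^{-1}$. On $I$ the same inequality gives $Y\le1+C\norm{\eta\na h}_{L^2}$. Therefore
\[
Y'\le CY-C^{-1}1_IY^2 .
\]
Integrating the resulting linear inequality for $1/Y$, we find $Y\le C$ on $[s',t]$. By (i), $h(\cdot,t)\le C$ in $B_R$, uniformly in $\sigma$.

(iii) Applying (ii) to $v-\inf v$ or to $\sup v-v$ shows that the oscillation decreases by a fixed factor from one scale to the next. Combine this with (i) for $|v|$.
\end{proof}

The next lemma says that a solution of $\cP v=0$ keeps its mass unless it spends time where oxygen is present.

\begin{lemma}\label{L2}
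Let $0<\delta\le10^{-2}$ and $0<t-s\le\delta r^2$. If $v\ge0$ is bounded and $\cP v=0$ in $B_{2r}\times(s,t]$, then
\[
\int_s^t\!\!\int_{B_r}v\le C\delta r^2\int_{B_{2r}}v(t)+C\sqrt\delta\int_s^t\!\!\int_{B_{2r}}v+C_\delta\int_s^t\!\!\int_{B_{2r}}(\rho-1)v .
\]
\end{lemma}

\begin{proof}
We first show that, after rescaling, a nonnegative solution in $Q_4$ satisfies for each $\ep>0$
\begin{equation}\label{kill}
\begin{gathered}
\iint_{Q_1}|D_t\rho|\,v\le C\ep\iint_{Q_4}v+C_\ep\iint_{Q_4}(\rho-1)v,\\
\iint_{Q_1}(|\na v|+|u|v)\le C\iint_{Q_4}v .
\end{gathered}
\end{equation}
The second bound follows from Lemma \ref{L1}(i) and \eqref{drift}. For the first, normalize $\iint_{Q_4}v=1$. Testing $|D_t\rho|=-D_t(\rho-1)$ with a cut-off and dropping the term at the top time, we get
\begin{equation}\label{cons}
\iint_{Q_\sigma(z)}|D_t\rho|\le C\iint_{Q_{2\sigma}(z)}(\rho-1)(\sigma^{-2}+\sigma^{-1}|u|).
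\end{equation}
With $\sigma=1$, this shows that the set $\{v\le\ep\}$ contributes at most $C\ep$. By Lemma \ref{L1}(iii) there is $\sigma=\sigma(\ep)\le1$ such that $v\ge\ep/2$ in $Q_{2\sigma}(z)$ whenever $z\in Q_1$ and $Q_\sigma(z)$ meets $\{v>\ep\}$. Cover $Q_1$ by $C_\ep$ cylinders of radius $\sigma$. By \eqref{cons} and \eqref{drift}, the set $\{v>\ep\}$ contributes at most
\[
C_\ep\iint_{Q_3\cap\{v\ge\ep/2\}}(\rho-1)(1+|u|)\le C_\ep\Big(\iint_{Q_4}(\rho-1)v\Big)^{1/2}.
\]
Young's inequality gives \eqref{kill}.

Now let $r=1$, and let $\zeta(x)$ be a cut-off supported in $B_{3/2}$ and equal to $1$ on $B_1$. Testing with $(\tau-s)\zeta$, where $\tau$ is the time variable, gives
\[
\iint\rho v\zeta=(t-s)\int(\rho v)(t)\zeta+\iint(\tau-s)\big(\zeta|D_t\rho|v+\rho\na v\cdot\na\zeta-\rho v\,u\cdot\na\zeta\big).
\]
Cover $B_{3/2}\times(s,t]$ by cylinders $Q_\sigma(x,\tau)$ with $\tau-s=32\sigma^2$, so that the $Q_{4\sigma}(x,\tau)$ lie in $B_2\times(s,t]$ and have bounded overlap. By \eqref{kill}, each contributes to the last integral at most
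\[
C(\ep+\sigma)\iint_{Q_{4\sigma}(x,\tau)}v+C_\ep\iint_{Q_{4\sigma}(x,\tau)}(\rho-1)v .
\]
Since $\sigma\le\sqrt\delta$, the choice $\ep=\sqrt\delta$ finishes the proof.
\end{proof}

We now pass to $w$ by superposition. We extend $n$ and $w$ by zero to $t<0$.

\begin{lemma}\label{L3}
Let $z_0=(x_0,t_0)$ with $t_0<T^*$, let $0<\delta\le10^{-2}$ and $R\ge1$, and put
\[
\cR=C\sqrt\delta\iint_{Q_{4r}(z_0)}w+C_\delta\iint_{Q_{4r}(z_0)}(\rho-1)w .
\]
Then
\begin{align}
\int_{t_0-\delta r^2}^{t_0}\int_{B_r(x_0)}w&\le\cR+C\delta r^2\int_{B_{2r}(x_0)}w(t_0),\label{top}\\
\int_{t_0-r^2}^{t_0-\delta r^2}\int_{B_r(x_0)}w&\le\cR+C_{\delta,R}\,r^5\,w(z),\label{lag}
\end{align}
for every $z=(x,t)$ with $\dd(z,z_0)\le Rr$ and $t_0-\delta r^2/4\le t<T^*$.
\end{lemma}

\begin{proof}
Both inequalities are linear in $w$. By \eqref{duh} it suffices to prove them for a function $v\ge0$ that vanishes before some time $s$ and solves $\cP v=0$ afterwards. Rescale so that $r=1$ and $z_0=(0,0)$. Then \eqref{top} is Lemma \ref{L2} on $(\max\{s,-\delta\},0]$.

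For \eqref{lag} we may assume $s<-\delta$. Let $s'=\max\{s,-1\}$. By Lemma \ref{L2} on $(s',s'+\delta/2]$, the left side is at most
\[
\cR+C\sup\{v(z'):z'\in B_2\times[s'+\delta/2,-\delta/2]\}.
\]
For such $z'$, Lemma \ref{L1}(iii) gives $v\ge v(z')-\sqrt\delta\iint_{Q_4}v$ on $Q_\sigma(z')$, with $\sigma=\sigma(\delta)$. Lemma \ref{L1}(ii) then yields $v(z')\le\sqrt\delta\iint_{Q_4}v+C_{\delta,R}\,v(z)$.
\end{proof}

\section{Stretching and entropy estimates}

Let $\beta(t)=\norm{\na e^{t\Delta}u_0}_{L^\infty}\le C(1+t)^{-5/4}$. For $\ep,r_0>0$ define
\begin{equation}\label{lam}
\lambda(t)=2\beta(t)+C_1\sup_x\int_0^t\!\!\int\frac{(|\na\phi(y)|+\ep)\,n(y,s)}{(|x-y|+\sqrt{t-s}+r_0)^4}\,dy\,ds,
\end{equation}
where $C_1=16\max\{1,C_\cO\}$. This quantity controls the part of $\na u$ coming from scales larger than $r_0$. It is bounded, by conservation of mass.

\begin{proposition}\label{P1}
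For each $\ep\in(0,1)$ there is $r_0>0$ such that, for every trajectory $\dot X=u(X,t)$ and all $0\le t_1<t_2<T^*$,
\begin{equation}\label{stretch}
\int_{t_1}^{t_2}|\na u(X(t),t)|\,dt\le\ep+\int_{t_1}^{t_2}\big(\ep\,n(X(t),t)+\lambda(t)\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Write $z(t)=(X(t),t)$ and
\[
\cV(t)=\beta(t)+\int_0^t\!\!\int\frac{n(z')}{\dd(z(t),z')^4}\,dz'=\cV_0(t)+\cV_1(t),
\]
where $\cV_0$ is the part of the integral over $\{\dd(z(t),z')<r_0\}$. In Steps 1--3 we assume
\begin{equation}\label{boot}
\int_{t_1}^{t_2}\cV\,dt\le1 .
\end{equation}
We will show that, for any given $\ep'\in(0,1)$ and a suitable $r_0$,
\begin{equation}\label{goal}
\int_{t_1}^{t_2}\cV_0\,dt\le\ep'\Big(1+\int_{t_1}^{t_2}n(z(t))\,dt\Big).
\end{equation}
In these steps we set $X(t)=X(t_1)$ for $t<t_1$, restrict all integrals to times at most $t_2$, and put
\[
d(z')=\min_{t_1\le t\le t_2}\dd(z(t),z').
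\]

\noindent\underline{Step 1} (Cells near the trajectory).\quad By \eqref{oseen}, $|u(z(t))|\le C(r^{-1}+r\cV(t))$ for every $r\le1$. Taking $r=|t-t'|^{1/2}$ and using \eqref{boot}, we get
\begin{equation}\label{disp}
|X(t)-X(t')|\le C|t-t'|^{1/2}\qquad\mbox{if }|t-t'|\le1 .
\end{equation}
Suppose that $z'=(y,s)$, $d(z')\le r\le1$ and $t_1\le s\le t_2-r^2$. Then \eqref{disp} gives $\int_s^{t_2}\dd(z(t),z')^{-4}dt\ge C^{-1}r^{-2}$. The remaining points of $\{d\le r\}$ lie in two time intervals of length $r^2$. Hence \eqref{boot} and conservation of mass imply
\begin{equation}\label{occ}
\iint_{d\le r}n\le Cr^2,\qquad r\le1 .
\end{equation}

\noindent\underline{Step 2} (Consumption near the trajectory).\quad We claim that, for $r$ below a fixed constant,
\begin{equation}\label{fresh}
\iint_{d\le r}(\rho-1)w\le C\iint_{d\le r}k(c)n\le Cr^3 .
\end{equation}
By \eqref{disp}, on $\{d\le r\}$ we have $|y-X(s)|\le r':=Cr$ and $s\ge t_1-r^2$. Test $D_tc=-k(c)n$ with a cut-off of radius $2r'$ centered at $X(t)$. This gives
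\begin{equation}\label{fresh2}
\iint_{d\le r}k(c)n\le Cr^3+\frac Cr\int_{(t_1-r^2)_+}^{t_2}\int_{B_{2r'}(X(t))}|u-\dot X|\,dx\,dt .
\end{equation}
The times $t<t_1$ contribute at most $Cr^3$, by \eqref{drift}. For $t>t_1$, write $u=u_1+u_2$, where $u_2$ is the part of the integral in \eqref{oseen} over $\{\dd(z(t),z')<4r'\}$. Then $|\na u_1|\le C\cV(t)$ in $B_{2r'}(X(t))$, and $|u_2(z(t))|\le Cr\cV(t)$. Moreover $\int_{B_{6r'}}|\cO(x,\tau)|\,dx\le Cr\tau^{-1/2}$. Therefore
\[
\int_{B_{2r'}(X(t))}|u-\dot X|\,dx\le Cr^4\cV(t)+Cr\iint_{\dd(z(t),z')<4r',\ s<t}\frac{n(z')}{\sqrt{t-s}}\,dz'.
\]
The integral of the right side over $(t_1,t_2)$ is at most $Cr^4+Cr^2\iint_{d\le4r'}n\le Cr^4$. So \eqref{fresh} follows from \eqref{fresh2} and \eqref{rho}.

\medskip
\noindent\underline{Step 3} (Summation over scales).\quad Let $\ell^2=t_2-t_1$, $0<\delta\le10^{-2}$, and $r_1=\min\{r_0,\ell/\sqrt\delta\}$. The quantity
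\[
\Sigma=\iint_{d<r_1}\frac n{d^2}
\]
is finite, by \eqref{disp} and the boundedness of $n$ up to time $t_2$. We have
\[
\int_{\max\{s,t_1\}}^{t_2}\dd(z(t),z')^{-4}dt\le\min\{2d^{-2},\ell^2d^{-4}\}.
\]
If $r_1<r_0$, then $\ell^2\iint_{d\ge r_1}nd^{-4}\le M\ell^2(\ell^2r_1^{-4}+2r_1^{-2})\le3M\delta$. In all cases,
\begin{equation}\label{V0}
\int_{t_1}^{t_2}\cV_0\,dt\le2\Sigma+3M\delta .
\end{equation}

For $r=2^{-j}r_1/200$, $j\ge0$, consider the cylinders $Q=Q_r(x_Q,t_Q)$ with $x_Q\in r\mathbb Z^3$ and $t_Q=t_2-ir^2/2$, $i=0,1,\dots$, that meet the shell $\{100r\le d<200r\}$. On $Q_{4r}(x_Q,t_Q)$ we have $91r\le d\le209r$. So these enlarged cylinders have bounded overlap as $Q$ and $r$ vary. The shell is covered by the sets on the left of \eqref{lag}, together with those on the left of \eqref{top} for $t_Q=t_2$.

Let $I_Q$ be the interval of length $\delta r^2/4$ that begins at $\max\{t_1,t_Q-\delta r^2/4\}$. It lies in $[t_1,t_2]$, because $\delta r^2\le\ell^2$. By \eqref{disp},
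\[
\dd(z(t),(x_Q,t_Q))\le Rr\qquad\mbox{for }t\in I_Q,
\]
with $R$ independent of $\delta$. In particular, for fixed $r$ the intervals $I_Q$ have bounded overlap. We use \eqref{lag} with $z=z(t)$ and average over $t\in I_Q$. Multiplying \eqref{top} and \eqref{lag} by $r^{-2}$ and summing, we find
\[
\Sigma\le C\delta M+C\sqrt\delta\iint_{d<2r_1}\frac n{d^2}+C_\delta\sum_r\Big(\frac1{r^2}\iint_{d\le209r}(\rho-1)w+r\int_{t_1}^{t_2}n(z(t))\,dt\Big).
\]
By \eqref{occ} and \eqref{fresh},
\[
\Sigma\le C\sqrt\delta\,(1+\Sigma)+C_\delta\,r_0\Big(1+\int_{t_1}^{t_2}n(z(t))\,dt\Big).
\]
We choose first $\delta$ and then $r_0$ small. With \eqref{V0}, this proves \eqref{goal}.

\medskip
\noindent\underline{Step 4} (General intervals).\quad Divide $[t_1,t_2]$ into finitely many intervals on which $\int\cV=1$, and one more on which $\int\cV\le1$. Adding the inequalities \eqref{goal} gives
\[
\int_{t_1}^{t_2}\cV_0\,dt\le\ep'+\ep'\int_{t_1}^{t_2}\big(\cV_0+\cV_1+n(z(t))\big)dt .
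\]
We absorb the term $\cV_0$ on the right and take $\ep'$ small in terms of $\ep$ and $C_\cO\norm{\na\phi}_{L^\infty}$. Since $\tau^{-4}\le16(\tau+r_0)^{-4}$ for $\tau\ge r_0$, \eqref{stretch} follows from \eqref{oseen}.
\end{proof}

We turn to the entropy. For small $\sigma>0$ let
\[
\psi(c)=\frac{\chi(c)+\sigma(1+c)}{k(c)+\sigma},\qquad q=k'\psi+\tfrac12k\psi',\qquad e=\tfrac12\psi(c)|\na c|^2 .
\]
On $[0,L]$, \eqref{A} gives
\[
(k+\sigma)^2(\chi-k\psi)^2\le C\sigma^2(\chi^2+k^2),\qquad 2q\ge(k\psi)'\ge\frac{\sigma(k^2+(\chi+\sigma)k')}{(k+\sigma)^2}>0 .
\]
Also $\chi^2\le C(k^2+\chi k')$, since $k'>0$ near $0$ and $k>0$ elsewhere. We can therefore fix $\sigma$ so that $(\chi-k\psi)^2<4q$ on $[0,L]$. Then for some $\nu>0$,
\begin{equation}\label{form}
|\xi|^2-(\chi-k\psi)\,\xi\cdot\xi'+q|\xi'|^2\ge3\nu(|\xi|^2+|\xi'|^2)\qquad\mbox{for all }\xi,\xi'\in\R^3 .
\end{equation}

\begin{proposition}\label{P2}
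Let $\ep$ be sufficiently small and let $\lambda$ be as in Proposition \ref{P1}. Then for $t<T^*$,
\[
\int_0^t\norm{\na\sqrt{1+n}}_{L^2}^2\,ds\le C\log(2+t)\exp\Big(2\int_0^t\lambda\,ds\Big).
\]
\end{proposition}

\begin{proof}
Differentiating the equation of $c$, we get
\[
D_te\le2|\na u|e-qn|\na c|^2-k\psi\,\na n\cdot\na c .
\]
Along each trajectory define
\[
\Theta(t)=\max_{0\le s\le t}\int_s^t(|\na u|-\ep n-\lambda)\,d\tau .
\]
Then $D_t\Theta\ge|\na u|-\ep n-\lambda$ almost everywhere, and $0\le\Theta\le\ep$ by Proposition \ref{P1}. So $\tilde e=\exp(-2\Theta)\,e$ satisfies
\[
D_t\tilde e\le2\lambda\tilde e-qn|\na c|^2-k\psi\,\na n\cdot\na c+C\ep\big(n|\na c|^2+|\na n||\na c|\big).
\]
Next let $\omega=(1+t)^{-2}$ and $\Psi=(n+\omega)\log(1+n/\omega)-n\ge0$. Then
\[
\frac d{dt}\int\Psi\le-\int\frac{|\na n|^2}{n+\omega}+\int\frac{\chi n}{n+\omega}\na n\cdot\na c+\frac{2M}{1+t}.
\]
We add the two inequalities and use \eqref{form} with $\xi=\na n/\sqrt{n+\omega}$ and $\xi'=\sqrt{n+\omega}\,\na c$. Replacing $n$ by $n+\omega$ produces an error of at most $\nu|\xi|^2+C\omega\tilde e$. If $C\ep\le\nu$, then $Y=\int(\Psi+\tilde e)$ satisfies
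\[
Y'+\nu\int\frac{|\na n|^2}{n+1}\le(2\lambda+C\omega)Y+\frac{2M}{1+t}.
\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Suppose that $T=T^*<\infty$, and let $f=\sqrt{1+n}-1$. Then $n\le1+2f^2$, and $\na f\in L^2(0,T;L^2)$ by Proposition \ref{P2}. Let $f^*$ be the symmetric decreasing rearrangement of $f$. By \eqref{oseen} and the Hardy and P\'olya-Szeg\H o inequalities,
\begin{align*}
\int_0^T\norm{\na u}_{L^\infty}dt&\le C+C\int_0^T\sum_{r=2^{-j}\le1}r^{-2}\sup_x\int_{B_r(x)}n\ dt\\
&\le C+C\int_0^T\!\!\int\frac{(f^*)^2}{|x|^2}\le C+C\int_0^T\norm{\na f}_{L^2}^2dt<\infty .
\end{align*}

Choose $t_0$ close to $T$, and let $X(y,t)$ be the flow with $X(y,t_0)=y$. For the rest of this section, all functions are written in the Lagrangian variable $y$. Since the flow preserves volume, on $[t_0,T)$ we have
\begin{equation}\label{lagr}
\pa_tn=\na\cdot\big(A(\na n-\chi n\na c)\big)=\na\cdot(\rho A\na w),\qquad\pa_tc=-k(c)n,
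\end{equation}
where $A=(\na X)^{-1}(\na X)^{-T}$. We fix $t_0$ so that $|A-I|$ is small compared with $\nu$ and $1$. The operator $\cP$ becomes $\cL$ with $b=0$ and $\cA=\rho A$. The form of \eqref{lagr} is preserved by the scaling $(n,c)\mapsto(r^2n,c)(ry,r^2t)$. We use the scale invariant quantities
\begin{gather*}
\cM(x,r)=\sup_{t_0<t<T}\frac1{r^3}\int_{\max\{t_0,t-r^2\}}^t\int_{B_r(x)}w,\qquad
\cG(x,r)=\frac1r\int_{t_0}^T\!\!\int_{B_r(x)}\frac{|\na w|^2}w,\\
\cW(x,r)=\frac1{r^6}\int_{t_0}^T\!\!\int_{B_r(x)}\int_{B_r(x)}\big|\sqrt{w(y,t)}-\sqrt{w(y',t)}\big|^2dy\,dy'dt .
\end{gather*}
The last two involve all of $(t_0,T)$, because $\na c$ remembers the whole past.

\begin{lemma}\label{L4}
We have $\cG(x,r)\le C\cW(x,2r)+Cr^2$. In particular,
\begin{equation}\label{far}
\cM(x,r)+\cG(x,r)\le Cr^{-3}\int_{t_0}^T\!\!\int_{B_{2r}(x)}w+Cr^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
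Rescale to $x=0$, $r=1$. Let $\zeta=\eta^6$, where $\eta$ is a cut-off supported in $B_2$ and equal to $1$ on $B_1$. Put
\[
\bar n(t)=\frac{\int\zeta n}{\int\zeta},\qquad\mathcal D=\frac{|\na n|^2}n+n|\na c|^2 .
\]
Let $e=\frac12\psi(c)|\na c|^2$, now with the Lagrangian gradient. Then $\pa_te=-qn|\na c|^2-k\psi\na n\cdot\na c$. Also $\frac d{dt}\int\zeta n\log(n/\bar n)=\int\zeta\,\pa_tn\log(n/\bar n)$. So \eqref{lagr} and \eqref{form} give
\begin{equation}\label{locent}
\frac d{dt}\int\zeta\Big(n\log\frac n{\bar n}+e\Big)+\nu\int\zeta\mathcal D\le C\int\eta^4n\log^2\frac n{\bar n}.
\end{equation}
With $g=\sqrt n-\sqrt{\bar n}$, we have $n\log^2(n/\bar n)\le Cg^2+C\bar n^{-1/4}|g|^{5/2}$ and $\norm{\eta^3g}_{L^2}\le C\sqrt{\bar n}$. By H\"older's inequality,
\[
\int\eta^4|g|^{5/2}\le\norm{\eta^3g}_{L^6}^{3/4}\,\norm{\eta^3g}_{L^2}^{1/2}\,\norm g_{L^2(B_2)}^{5/4}.
\]
By the Sobolev and Young inequalities, the right side of \eqref{locent} is thus at most $\frac\nu2\int\zeta\mathcal D+C\int_{B_2}g^2$. The triangle inequality in $L^2(\zeta)$ gives
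\[
g(y)^2\le C\int_{B_2}\big|\sqrt{n(y)}-\sqrt{n(y')}\big|^2dy'.
\]
The functional in \eqref{locent} is nonnegative by Jensen's inequality. At time $t_0$ it is at most $Cr^2$, where $r$ is the radius before rescaling, because $n(t_0)$ and $\na c(t_0)$ are bounded. Since $|\na w|^2/w\le C\mathcal D$, we obtain the lemma with $n$ in place of $w$ in the definition of $\cW$.

To return to $w$, fix two points and denote the values there by subscripts $1$ and $2$. Since $c(t_0)$ is Lipschitz, it suffices to prove
\begin{equation}\label{pair}
\int_{t_0}^T|\sqrt{n_1}-\sqrt{n_2}|^2dt\le CJ,\qquad J:=\int_{t_0}^T|\sqrt{w_1}-\sqrt{w_2}|^2dt+|c_1(t_0)-c_2(t_0)|^2 .
\end{equation}
Let $k_1=k'(0)$ and
\[
\gamma(c)=c\exp\int_0^c\Big(\frac{k_1}{k(s)\rho(s)}-\frac1s\Big)ds .
\]
This function is bi-Lipschitz on $[0,L]$, and $\gamma(c(t))=\gamma(c(t_0))\exp(-k_1H)$ with $H=\int_{t_0}^tw$. Put $h=\int_{t_0}^t\min\{w_1,w_2\}$, so that $h\le\min\{H_1,H_2\}$. The triangle inequality gives $|\sqrt{H_1}-\sqrt{H_2}|^2\le J$. The derivative of $\exp(-k_1s^2)$ is bounded by $C\exp(-k_1s^2/2)$. Hence $|c_1-c_2|^2\le CJ\exp(-k_1h)$, and
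\[
|\sqrt{n_1}-\sqrt{n_2}|^2\le C|\sqrt{w_1}-\sqrt{w_2}|^2+CJh'\exp(-k_1h).
\]
Integration in time proves \eqref{pair}.
\end{proof}

Next we work on a single cylinder $Q_{4r}(x,t)\subset\R^3\times(t_0,T)$, which we call a window. After rescaling it to $Q_4$, set
\[
\sm=\iint_{Q_4}w,\qquad\sD=\iint_{Q_4}\frac{|\na w|^2}w,\qquad\kappa=\iint_{Q_4}a\le C\sm .
\]
Given $\kappa_0\in(0,1)$, we call the window \emph{bad} if
\[
\kappa\ge\kappa_0\qquad\mbox{and}\qquad\iint_{Q_1}w\ge\kappa_0^2(\sm+\sD).
\]

\begin{lemma}\label{L5}
(i) In a bad window, $\int_{-1}^0w(y,t)\,dt\ge h_0$ for all $y\in B_1$, where $h_0=h_0(\kappa_0)>0$.

(ii) Suppose that the window is not bad. For $\ep\in(0,1)$ put
\[
E_\ep=\ep\sD+C_\ep\min\{\kappa,\kappa_0\}(\sm+\sD).
\]
Then for $0<\theta\le1/2$,
\begin{gather*}
\theta^{-3}\iint_{Q_\theta}w\le C\theta^2\sm+C\theta^{-3}E_\ep,\\
\theta^{-6}\int_{-1}^0\int_{B_{2\theta}}\int_{B_{2\theta}}\big|\sqrt{w(y,t)}-\sqrt{w(y',t)}\big|^2\le C\theta^\alpha\sD+C\theta^{-3}E_\ep .
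\end{gather*}
Here $C$ is independent of $\ep,\theta,\kappa_0$, and $C_\ep\ge1$ is independent of $\theta,\kappa_0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off supported in $B_4$ and equal to $1$ on $B_3$. We have $|\frac d{dt}\int\zeta n|\le C\int_{B_4}|\na w|$ and $\iint_{Q_4}|\na w|\le\sqrt{\sm\sD}$. Together with the Sobolev inequality for $\sqrt w$, this gives
\begin{equation}\label{ui}
\sup_{-16<t\le0}\int\zeta w+\norm w_{L^{5/3}(Q_3)}\le C(\sm+\sD).
\end{equation}

(i) In a bad window, $\norm w_{L^1(Q_1)}\ge\kappa_0^3/C$ and $\norm w_{L^{5/3}(Q_1)}\le C\kappa_0^{-2}\norm w_{L^1(Q_1)}$. By H\"older's inequality, $w\ge\kappa_0^3/C$ on a subset of $Q_1$ of measure at least $\kappa_0^5/C$. Half of this set lies before a time $-\delta$, with $\delta=\delta(\kappa_0)>0$. Since $\cL w\ge0$, Lemma \ref{L1}(ii) bounds $w$ from below on $B_1\times(-\delta/2,0]$.

(ii) If $\kappa\ge\kappa_0$, then $\iint_{Q_1}w\le E_\ep$ and there is nothing to prove. Let $\kappa<\kappa_0$. We approximate $w$ by a solution of $\cL v=0$.

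By \eqref{ui}, we can choose $K_0=C(\sm+\sD)$ so that $w\le K_0$ on half of $B_3$ at each time. Let $K=4K_0\ep^{-3/2}$. By the Sobolev-Poincar\'e inequality,
\begin{equation}\label{high}
\iint_{Q_2\cap\{w>K\}}w\le4\int_{-4}^0\norm{(\sqrt w-\sqrt{K_0})_+}_{L^6(B_3)}^2\,|B_3\cap\{w>K\}|^{2/3}dt\le C\ep\sD .
\end{equation}
Define a concave function $\Phi$ by $\Phi(s)=s$ for $s\le K$ and $\Phi'(s)=(1-\ep\log(s/K))_+$ for $s>K$. Then $|\Phi''|\le\ep/s$ and $s\Phi'\le K\exp(1/\ep)$. Thus
\[
F:=\cL\Phi(w)=\rho aw\Phi'(w)-\Phi''(w)\,\cA\na w\cdot\na w\ge0,\qquad\iint_{Q_2}F\le CE_\ep .
\]
Let $\tilde v$ solve $\cL\tilde v=F1_{Q_2}$ in $\R^3\times(-4,0]$ with zero initial value. Then $0\le\tilde v\le\Phi(w)$ by comparison, and $\int\tilde v(t)\le CE_\ep$ by \eqref{nash}. In view of \eqref{high}, $v=\Phi(w)-\tilde v$ satisfies
\begin{equation}\label{approx}
\cL v=0\ \mbox{ in }Q_2,\qquad0\le v\le w,\qquad\iint_{Q_2}(w-v)\le CE_\ep .
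\end{equation}
Lemma \ref{L1} gives $v\le C\sm$ in $Q_1$, which proves the first inequality.

Since $|\sqrt w-\sqrt v|^2\le w-v$, the second inequality will follow from \eqref{approx} and
\begin{equation}\label{osc}
\Big(\mathop{\rm osc}_{B_{2\theta}}\sqrt{v(\cdot,t)}\Big)^2\le C\theta^\alpha(\sD+E_\ep),\qquad-1<t\le0 .
\end{equation}
Let $\bar w(t)=\int\zeta\rho w/\int\zeta\rho$. Then $|\bar w'|\le C\int_{B_4}(|\na w|+\bar wa)$. By \eqref{ui}, \eqref{approx} and Poincar\'e's inequality,
\[
\norm{w-\bar w(0)}_{L^1(Q_4)}+\norm{v-\bar w(0)}_{L^1(Q_2)}\le CU,\qquad U:=\sqrt{\sm\sD}+E_\ep .
\]
Hence $\sm\le C(\bar w(0)+U)$, and $\norm{v-\bar w(0)}_{C^{\alpha,\alpha/2}(Q_1)}\le C'U$ by Lemma \ref{L1}(iii).

If $\bar w(0)\ge2C'U$, then $v\ge\bar w(0)/2\ge(\sm+E_\ep)/C$ in $Q_1$. The left side of \eqref{osc} is then at most $C\theta^{2\alpha}U^2/(\sm+E_\ep)\le C\theta^{2\alpha}(\sD+E_\ep)$. Otherwise $\sm\le CU$, so that $U\le C(\sD+E_\ep)$, and the left side is at most $C\theta^\alpha U$. This proves \eqref{osc}.
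\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that $w$ is bounded up to time $T$.

\medskip
\noindent\underline{Step 1} (Contraction).\quad Fix $x$ and a small $r$, and suppose that no window $Q_{4r}(x,t)$ is bad. Write $\cM=\cM(x,4r)$ and $\cG=\cG(x,4r)$. Every window has $\sm\le C\cM$. For a family of windows whose top times are spaced by $r^2$, we have
\[
\sum\sD\le C\cG,\qquad\sum\kappa\le C,
\]
because $\int a\,dt\le\log\rho_*$ at each point. The times in $[t_0,t_0+17r^2]$, where $w$ is bounded, contribute at most $Cr^2$ to $\cM(x,\theta r)$ and to $\cW(x,2\theta r)$.

We sum the second inequality of Lemma \ref{L5}(ii) over such a family, let the last top time tend to $T$, and apply Lemma \ref{L4}. We use the first inequality with another parameter $\ep'$. The result is
\begin{align*}
\cG(x,\theta r)&\le C\big(\theta^\alpha+\theta^{-3}\ep+\theta^{-3}C_\ep\kappa_0\big)\cG+C\theta^{-3}C_\ep\cM+Cr^2,\\
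\cM(x,\theta r)&\le C\theta^2\cM+C\theta^{-3}\big(\ep'\cG+C_{\ep'}\kappa_0(\cM+\cG)\big)+Cr^2 .
\end{align*}
We choose the constants in this order: $\theta$ with $C\theta^\alpha\le\frac18$; $\ep$ with $C\theta^{-3}\ep\le\frac18$; $\sigma\le1$ with $\sigma C\theta^{-3}C_\ep\le\frac18$; $\ep'$ with $C\theta^{-3}\ep'\le\frac\sigma8$; and finally $\kappa_0$ small. Then $Z=\cM+\sigma\cG$ satisfies
\begin{equation}\label{contr}
Z(x,\theta r)\le\tfrac12Z(x,4r)+Cr^2 .
\end{equation}

\noindent\underline{Step 2} (Bad windows exhaust the oxygen).\quad We claim that for each $x$ there is no bad window $Q_{4r}(x,t)$ when $r$ is small enough. Suppose instead that $Q_{4r_j}(x,t_j)$ are bad and $r_j\to0$. Since $a$ is bounded on compact subintervals of $[t_0,T)$ and $\kappa\ge\kappa_0$, we have $t_j\to T$. After passing to a subsequence, each window ends before the next one begins. By Lemma \ref{L5}(i),
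\[
\int_{t_0}^{t_j}w(y,t)\,dt\ge jh_0\qquad\mbox{for }y\in B_{r_j}(x),
\]
where we have also arranged that $r_j$ decreases. As $\pa_tc\le-k_0cw$, it follows that $c\le L\exp(-jk_0h_0)$ in $B_{r_j}(x)\times[t_j,T)$. Since $\int_t^Ta\,ds\le Cc(t)$, all sufficiently late windows of the sequence have $\kappa\le C\exp(-jk_0h_0)$. For large $j$ this is less than $\kappa_0$, a contradiction.

By \eqref{contr} and \eqref{far}, we conclude that $Z(x,r)\to0$ as $r\to0$, for every $x$.

\medskip
\noindent\underline{Step 3} (Uniformity and conclusion).\quad Let $\delta>0$ be small. Since $\kappa\le C\sm$, the condition $Z(x,4r)\le\delta$ excludes bad windows $Q_{4r}(x,t)$. So by \eqref{contr}, if $Z(x,r)\le\delta$ for one $r$ with $Cr^2\le\delta/2$, then $Z(x,r')\le C\delta$ for all $r'\le r$.

By \eqref{far}, this hypothesis holds with a single radius for all $x$ outside a large ball. By Step 2 and the inequality $Z(x',r/2)\le8Z(x,r)$ for $|x'-x|\le r/2$, it also holds with a single radius in a neighborhood of any given point. By compactness there is $r_*>0$ such that
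\begin{equation}\label{small}
\cM(x,r)\le C\delta\qquad\mbox{for all }x\in\R^3,\ r\le r_* .
\end{equation}

If $w$ were unbounded, there would be points $(x,t)$, with $t$ arbitrarily close to $T$, at which $w(x,t)\ge N/2$ and $N=\sup_{\R^3\times[t_0,t]}w$ is arbitrarily large. Rescale with $r=N^{-1/2}$. Then $w\le1$, and so $\cL w\le Cw$, in $Q_2$. Lemma \ref{L1}(i) and \eqref{small} give $\frac12\le C\delta$, which is false for small $\delta$. Hence $n$ is bounded on $[t_0,T)$, contrary to \eqref{crit}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We return to Eulerian variables. Since $c_0\in L^1$, \eqref{rho} gives
\begin{equation}\label{budget}
\int_0^\infty\!\!\int\big(\rho a+(\rho-1)w\big)\le C\int_0^\infty\!\!\int k(c)n\le C\norm{c_0}_{L^1}.
\end{equation}
The following lemma is the last assertion of Theorem \ref{T2}.

\begin{lemma}\label{L6}
If $\norm{n(t_j)}_{L^3}$ is bounded along a sequence $t_j\to\infty$, then \eqref{decay} holds.
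\end{lemma}

\begin{proof}
Let $N(t)=\norm{w(t)}_{L^\infty}$. We have $a\le CN$, and $(\Gamma f)^3\le\Gamma(f^3)$ for $f\geq0$. So comparison and \eqref{nash} give
\[
N(t)\le C(t-t_j)^{-1/2}\exp\Big(C\int_{t_j}^tN\,ds\Big).
\]
By continuity, there is $\tau>0$, independent of $j$, such that $N(t)\le C(t-t_j)^{-1/2}$ on $(t_j,t_j+\tau]$. Fix $K\ge2^{5/2}C_0M$, independent of $j$, so that on this interval
\begin{equation}\label{barrier}
N(t)<K(t-t_j)^{-3/2}.
\end{equation}

Suppose that \eqref{barrier} first fails at a time $t>t_j+\tau$. On $[\frac12(t+t_j),t]$ we have
\[
N\le\bar N:=2^{3/2}N(t)\le2^{3/2}K\tau^{-3/2}.
\]
Use \eqref{duh} on this interval, with $\norm{v_s(t)}_{L^\infty}\le C\bar N^2$ for $t-s\le\sigma$ and with \eqref{nash} otherwise. This gives
\[
N(t)\le\frac12N(t)+\bar N\Big(C\bar N\sigma+C_0\sigma^{-3/2}\int_{t_j}^\infty\!\!\int a\Big).
\]
Choose $\sigma$ small in terms of $K$ and $\tau$, and then $j$ large. By \eqref{budget} the bracket is at most $1/6$, which is a contradiction. So for this $j$, \eqref{barrier} holds for all $t>t_j$.
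\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We estimate $\int\lambda$ and then use Proposition \ref{P2}. Let $P_s=\int(\rho v_s)(s+1)$. By \eqref{duh} and \eqref{nash},
\[
\int_{t_0}^{t-1}v_s(t)\,ds\le\Gamma(t,t-1)w(t-1)\le C_0M .
\]
The first identity in \eqref{nash} therefore gives
\begin{equation}\label{flux}
\int_{t_0}^\infty P_s\,ds\le M+C_0M\int_{t_0}^\infty\!\!\int\rho a\le2M,
\end{equation}
if $t_0$ is large. For $t\ge t_0+2$, split $w=w_1+w_2$ with $w_1(t)=\int_{t-2}^tv_s(t)\,ds$.

Apply Lemma \ref{L2} with $\delta r^2=1$ on a lattice of balls covering $\R^3$, and take $\delta$ so small that the term with $\sqrt\delta$ can be absorbed. Since $\int v_s(t)\le P_s$ for $t\ge s+1$, we get
\[
\int_s^{s+2}\!\!\int v_s\le CP_s+C\int_s^{s+1}\!\!\int(\rho-1)v_s .
\]
By \eqref{flux} and \eqref{budget}, $w_1$ is integrable over $\R^3\times(t_0+2,\infty)$.

The function $w_2$ consists of $\Gamma(t,t_0)w(t_0)$ and of the $v_s(t)$ with $t\ge s+2$. The latter satisfy
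\begin{equation}\label{oldpart}
\sup_x\int_{B_r(x)}v_s(t)\le P_s\min\big\{1,\ C_0|B_r|(t-s-1)^{-3/2}\big\}.
\end{equation}
The former satisfies the same bound with $s=t_0$ and with $M$ in place of $P_s$. In particular, $w_2$ is integrable over $B_R\times(t_0+2,\infty)$ for each $R$.

By \eqref{lam}, with an absolute constant $C_2$,
\[
\int_0^t\lambda\le C+C_2\int_0^t\sum_{r=2^jr_0,\ j\ge0}r^{-2}\sup_x\int_{B_r(x)}(|\na\phi|+\ep)\,n\ d\tau .
\]
Any part of $n$ that is integrable in space and time contributes only a constant. Choose $R$ so that $|\na\phi|\le g_\infty+\ep$ outside $B_R$. It remains to consider $w_2$ outside $B_R$. Multiplying \eqref{oldpart} by $r^{-2}$ and summing over $r$ gives at most $C(\rho_*)P_s/(t-s-1)$. Hence, by \eqref{flux},
\[
\int_0^t\lambda\le C+C_3(g_\infty+2\ep)M\log(2+t),\qquad C_3=C_3(\rho_*).
\]

Set $\ep_*=1/(2C_3)$. If $g_\infty M<\ep_*$, we choose $\ep$ so small that $2C_3(g_\infty+2\ep)M<1$. Proposition \ref{P2} then gives $\int_0^t\norm{\na\sqrt{1+n}}_{L^2}^2=o(t)$. Since
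\[
\norm n_{L^3}^3\le M+C\norm{\na\sqrt{1+n}}_{L^2}^6,
\]
the norm $\norm{n(t)}_{L^3}$ is bounded along a sequence of times tending to infinity. Lemma \ref{L6} yields \eqref{decay}.
\end{proof}

\end{document}
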